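\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Fp{{\mathbb F}_p}
\def\PP{{\mathcal P}}
\def\MM{{\mathcal M}}
\def\DIL{\mathrm{DIL}}
\def\dil{\mathrm{dil}}
\def\Diff{\mathrm{Diff}}
\def\Hess{\mathrm{Hess}}
\def\St{\mathrm{St}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Lipschitz families]{Lipschitz families, Steenrod powers and collapsing to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23; 53C20, 55S10}
\keywords{dilatation, Steenrod powers, collapsing, lower curvature bound}

\begin{abstract}
We prove that the metric-independent dilatation $\DIL$ of Kapovitch, Petrunin and Tuschmann takes {\sl arbitrarily large} values on spherical families of diffeomorphisms of $S^3\times S^3$. For any given lower curvature bound, all but finitely many of the corresponding bundles do {\sl not} collapse to their base, the unit round sphere.
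\end{abstract}

\maketitle

\section{Introduction}

\begin{sect}
Let $F$ be a closed connected smooth manifold and $\MM(F)$ the identity component of its space of continuous self-maps. A class $\alpha\in\pi_k(\MM(F))$ is represented by a continuous family
$$f:S^k\times F\to F,\quad (u,y)\mapsto f_u(y).$$
Given a Riemannian metric $g$ on $F$, we write $\dil_g(\alpha)$ for the infimum of those $L$ for which $\alpha$ has a representative with all $f_u$ being $L$-Lipschitz. V.~Kapovitch, A.~Petrunin and W.~Tuschmann \cite[Sect.~6.2]{KPT} introduced the invariants
$$\DIL(\alpha)=\inf_g\dil_g(\alpha),\qquad
\DIL_+(\alpha)=\inf\{\dil_g(\alpha)\mid \sec_g\ge-1,\ \mathrm{diam}_g\le1\},$$
where the first infimum is taken over {\sl all} Riemannian metrics. Clearly, $1\le\DIL\le\DIL_+$.

These invariants come from collapsing. By a theorem of T.~Yamaguchi \cite{Y}, a manifold that collapses to a round sphere with curvature bounded below fibers over this sphere. In the other direction, K.~Fukaya and Yamaguchi \cite{FY} showed that a bundle over the sphere collapses to it with almost nonnegative curvature if its structure group is compact and preserves a nonnegatively curved metric on the fiber. It is explained in \cite{KPT} that a simply connected $F$ and a class $\alpha$ with very large $\DIL_+(\alpha)$ would give new restrictions on collapsing. The authors of \cite{KPT} raise the problems of finding such classes, and of finding a class with $\DIL(\alpha)>1$. They suggest that examples with arbitrarily large $\DIL$ might not exist.

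We solve both problems by showing that such examples do exist. Topological lower bounds for the dilatation in a {\sl fixed} metric go back to M.~Gromov \cite{Gr}, and L.~Guth \cite{Gu} has used Steenrod squares to bound the $k$-dilation of maps between round spheres. Here the bound has to hold for all metrics at once; we know of no earlier class with $\DIL>1$.
\end{sect}

Throughout the paper $p\ge5$ is a prime,
$$k=2p-3,\qquad m=2p-2,$$
cohomology has coefficients in $\Fp$, and $\PP^1:H^3\to H^{2p+1}$ is the first Steenrod power.

\begin{ex}
\label{mainex}
Let us view $S^3$ as the group of unit quaternions. Choose a smooth map
$$a:S^k\times S^3\to S^3,\quad (u,y)\mapsto a_u(y),$$
that equals $1$ on $S^k\vee S^3$ and represents an element of order $p$ in $\pi_{2p}(S^3)$. Put
$$\sigma_u(y_1,y_2)=(y_1,\,a_u(y_1)y_2),\qquad \tau_u(y_1,y_2)=(a_u(y_2)y_1,\,y_2).$$
These are diffeomorphisms of $S^3\times S^3$. We write $\alpha_p\in\pi_k(\MM(S^3\times S^3))$ for the class of $u\mapsto\tau_u\sigma_u$, and $E_p$ for the total space of the smooth $S^3\times S^3$-bundle over $S^m$ with this clutching function.
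\end{ex}

Our main result is the following assertion.

\begin{thm}
\label{main}
$\DIL_+(\alpha_p)\ge\DIL(\alpha_p)\ge(p-40)/24$.
\end{thm}

It follows from a general restriction on Lipschitz families. If $\dim F<2p$ then $\PP^1$, computed in the total space of the fibration over $S^m$ defined by $\alpha\in\pi_k(\MM(F))$, gives an endomorphism $\theta_\alpha$ of $H^3(F)$ (see Subsection \ref{theta}).

\begin{thm}
\label{nilp}
Let $F$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $\alpha\in\pi_k(\MM(F))$ be represented by a family of $L$-Lipschitz maps. If
$$p\ge4nL+6n+4$$
then $\theta_\alpha$ is nilpotent.
\end{thm}

\begin{sect}
\label{setup}
Let $\Lambda\ge0$ and $1\le n<2p$. Suppose that closed connected Riemannian manifolds $M_i$ of dimension $m+n$ with $\sec\ge-\Lambda$ converge in the Gromov--Hausdorff sense to the {\sl unit round} sphere $S^m$. Yamaguchi's theorem \cite{Y} provides, for large $i$, locally trivial fibrations $\phi_i:M_i\to S^m$ and positive numbers $\delta_i\to0$ such that
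$$|d(\phi_i(y),\phi_i(y'))-d(y,y')|\le\delta_i\quad\forall\, y,y'\in M_i.$$
Let $s\in H^m(M_i)$ be the pullback of a generator of $H^m(S^m)$. By the Wang sequence, $H^3(M_i)$ restricts isomorphically to each fiber, and multiplication by $s$ maps it isomorphically onto $H^{2p+1}(M_i)$. Therefore the formula
$$\PP^1x=s\cup\Theta_i(x)$$
defines an endomorphism $\Theta_i$ of $H^3(M_i)$.
\end{sect}

\begin{thm}
\label{collapse}
If $p\ge500\,n\,e^{\pi\sqrt\Lambda}$ then $\Theta_i$ is nilpotent for all large $i$.
\end{thm}

\begin{cor}
\label{nocollapse}
If $p\ge3000\,e^{\pi\sqrt\Lambda}$ then no sequence of closed Riemannian manifolds that are homotopy equivalent to $E_p$ and have $\sec\ge-\Lambda$ converges to the unit round sphere $S^m$. In particular, if $p>3000$ then $E_p$ does not collapse to this sphere with almost nonnegative curvature.
\end{cor}

\begin{rems}
\begin{itemize}
\item[(i)] Shrinking one of the factors of $S^3\times S^3$ shows that each of the families $\sigma$ and $\tau$ has $\DIL_+=1$. Since $\alpha_p=[\sigma]+[\tau]$, the classes with $\DIL_+=1$ do {\sl not} form a subgroup when $p$ is large.
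\item[(ii)] For a fixed simply connected $F$ the degree of the classes has to grow. Indeed, each $\pi_k(\MM(F))$ is finitely generated, and concatenation of based families does not increase the Lipschitz constant.
\item[(iii)] Corollary \ref{nocollapse} concerns collapsing to the round base. It does not decide whether $E_p$ admits almost nonnegative curvature in some other way.
\end{itemize}
\end{rems}

The idea of the proofs is that if a class $x\in H^3$ vanishes on all balls of radius $r$, then $\theta_\alpha(x)$ vanishes on all balls whose radius is larger by a fixed factor. This statement involves no curvature, volume or injectivity radius.

Section \ref{prel} contains the definition of $\theta_\alpha$ and its computation for Example \ref{mainex}. In Section \ref{covers} we give a criterion for the vanishing of $\PP^1$, and in Section \ref{tracks} we apply it to families of maps. Theorems \ref{nilp} and \ref{main} are deduced in Section \ref{firstproof}. Section \ref{flows} deals with gradient flows; it is used in Section \ref{secondproof}, where we prove Theorem \ref{collapse} and Corollary \ref{nocollapse}.

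\section{Preliminaries}
\label{prel}

We use {\sl normalized} singular chains and cochains with coefficients in $\Fp$. In particular, a constant map pulls back every cochain of positive degree to zero. A {\sl primitive} of a cocycle is a cochain whose coboundary is this cocycle.

\begin{sect}
\label{theta}
Let $Y$ and $Z$ be compact polyhedra with $\dim Y<2p$, and let $g:S^k\times Z\to Y$ be a continuous map. Put
$$C(g)=Y\cup_g(D^m\times Z).$$
We have $H^l(C(g),Y)\cong H^{l-m}(Z)$. Hence every $x\in H^3(Y)$ has a {\sl unique} extension $\tilde x\in H^3(C(g))$, and
\begin{equation}
\label{thom}
H^{2p+1}(C(g))\cong H^{2p+1}(C(g),Y)\cong H^3(Z).
\end{equation}
We define the linear map
$$\theta_g:H^3(Y)\to H^3(Z)$$
by letting $\theta_g(x)$ correspond to $\PP^1\tilde x$ under \eqref{thom}. It depends only on the homotopy class of $g$ and is natural in both $Y$ and $Z$. It vanishes in the following two cases.
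\begin{itemize}
\item[(a)] $g(u,z)$ does not depend on $u$. Indeed, $C(g)$ then retracts onto $Y$, so $\PP^1\tilde x$ comes from $H^{2p+1}(Y)=0$.
\item[(b)] $g(u,z)$ does not depend on $z$. This follows from naturality for the map from $Z$ to a point.
\end{itemize}
If $Y=Z=F$ and $g$ represents $\alpha$, we put $\theta_\alpha=\theta_g$.
\end{sect}

\begin{lem}
\label{invertible}
The endomorphism $\theta_{\alpha_p}$ of $H^3(S^3\times S^3)$ is invertible.
\end{lem}

\begin{proof}
Let $\iota$ be the standard generator of $H^3(S^3)$. It is well known that $\PP^1$ is nonzero in the mapping cone $S^3\cup e^{2p+1}$ of an element of order $p$ in $\pi_{2p}(S^3)$ \cite[Sect.~4.L]{H}. The natural map from $C(a)$ to this cone is the identity on $S^3$ and has degree $\pm1$ on the top cell. Hence
$$\varepsilon:=\langle\theta_a(\iota),[S^3]\rangle\ne0.$$
Let $x_1,x_2$ be the pullbacks of $\iota$ under the two projections, and put $S_1=S^3\times\{1\}$, $S_2=\{1\}\times S^3$. The second coordinate of $\tau_u\sigma_u(y,1)$ is $a_u(y)$, and $\tau_u\sigma_u(1,y)=(a_u(y),y)$. By naturality and case (a) above, $\theta=\theta_{\alpha_p}$ satisfies
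$$\langle\theta x_2,[S_1]\rangle=\varepsilon,\qquad
\langle\theta x_1,[S_2]\rangle=\varepsilon,\qquad
\langle\theta x_2,[S_2]\rangle=0.$$
Therefore $\det\theta=-\varepsilon^2\ne0$.
\end{proof}

\section{Steenrod powers and covers of small multiplicity}
\label{covers}

The next lemma is an instance of the known fact that Steenrod operations raise filtration in spectral sequences (S.~Araki \cite{A}, J.~Sawka \cite{S}). We give a direct proof.

\begin{lem}
\label{cech}
Let $\{W_\lambda\}$ be a finite open cover of a space $W$ whose nerve has dimension at most $p$. Let $\xi$ be a $3$-cocycle on $W$. Suppose that $\xi$ has a primitive $b_\lambda$ on each $W_\lambda$, and that each $b_\lambda-b_\mu$ is a coboundary on $W_\lambda\cap W_\mu$. Then $\PP^1[\xi]=0$.
\end{lem}

\begin{proof}
Let $\Delta$ be the nerve. For a simplex $\sigma$ of $\Delta$, let $W_\sigma$ be the realization of the singular complex of the corresponding intersection. Let $\hat W$ be the CW complex glued from the products $\sigma\times W_\sigma$ along faces. The projection $\hat W\to W$ is an isomorphism in cohomology.

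Let $\hat W_1\subset\hat W$ be the subcomplex lying over the $1$-skeleton of $\Delta$. Its cohomology is computed by the first two columns of the \v Cech--singular double complex. So our assumption says that $[\xi]$ vanishes on $\hat W_1$. Hence $[\xi]$ is represented by a map
$$\psi:\hat W\to K:=K(\Fp,3)$$
that sends $\hat W_1$ to the base point.

Let us recall the construction of $\PP^1$ (\cite[Ch.~VII]{SE}, \cite[Sect.~4.L]{H}). Let $G=\Z/p\Z$, let $E$ be a contractible free $G$-CW complex, and let $w_l$ be a generator of $H^l(E/G)$. The group $G$ permutes the factors of the smash power $K^{\wedge p}$ cyclically. There is a reduced class of degree $3p$ on $E_+\wedge_GK^{\wedge p}$ whose pullback under
\begin{equation}
\label{power}
(E/G)\times\hat W\to E_+\wedge_GK^{\wedge p},\quad (e,y)\mapsto(e,\psi(y)\wedge\dots\wedge\psi(y))
\end{equation}
has the form $\sum_l w_l\times\xi_l$, where $\xi_{p-1}$ is a nonzero multiple of $\PP^1[\xi]$.

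Let $G$ act trivially on $\Delta$. There is an equivariant {\sl cellular} map
$$D=(D_1,\dots,D_p):E\times\Delta\to\Delta^p\quad\text{with } D(E\times\sigma)\subset\sigma^p\ \ \forall\sigma.$$
It is constructed by induction on the cells, since $G$ permutes them freely and each $\sigma^p$ is contractible. The straight line homotopy inside the simplices shows that \eqref{power} is homotopic to the map
$$(e,(t,y))\mapsto\bigl(e,\ \psi(D_1(e,t),y)\wedge\dots\wedge\psi(D_p(e,t),y)\bigr),\qquad t\in\sigma,\ y\in W_\sigma.$$

If $e$ lies in the $(p-1)$-skeleton of $E$ then $D(e,t)$ lies in a product of $p$ simplices of total dimension at most $2p-1$. One of these simplices has dimension at most $1$, and the corresponding factor of the smash product is the base point. So $\sum_l w_l\times\xi_l$ vanishes on the product of $\hat W$ and the $(p-1)$-skeleton of $E/G$. Since $w_{p-1}$ is nonzero on this skeleton, $\xi_{p-1}=0$.
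\end{proof}

Let $\varpi:W\to Q$ be a continuous map and $O\subset Q$ an open set. We call a cocycle on $\varpi^{-1}(O)$ {\sl locally trivial over} $Q$ if every point of $O$ has a neighborhood on whose preimage this cocycle is a coboundary.

\begin{cor}
\label{local}
Let $\varpi:W\to Q$ be a continuous map to a compact metric space of covering dimension at most $p$, and let $\xi$ be a $3$-cocycle on $W$. Suppose that there are an open cover $\{O_i\}$ of $Q$ and primitives $b_i$ of $\xi$ on $\varpi^{-1}(O_i)$ such that all $b_i-b_j$ are locally trivial over $Q$. Then $\PP^1[\xi]=0$.
\end{cor}

\begin{proof}
We may assume that the cover is finite. Choose closed sets $K_i\subset O_i$ whose interiors cover $Q$. Every $q\in Q$ has an open neighborhood $O(q)$ with the following two properties. It misses each $K_i$ that does not contain $q$. If $q\in K_i\cap K_j$ then $b_i-b_j$ is defined and is a coboundary on $\varpi^{-1}(O(q))$.

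Choose a finite open cover $\{O'_\lambda\}$ of $Q$ whose nerve has dimension at most $p$, so fine that each $O'_\lambda$ lies in some $K_{i(\lambda)}$ and in some $O(q)$. If $O'_\lambda\subset O(q)$ meets $O'_\mu$ then $O(q)$ meets both $K_{i(\lambda)}$ and $K_{i(\mu)}$, and therefore $q$ lies in both. Hence $b_{i(\lambda)}-b_{i(\mu)}$ is a coboundary on $\varpi^{-1}(O'_\lambda\cap O'_\mu)$. It remains to apply Lemma \ref{cech}.
\end{proof}

\section{A vanishing theorem for families of maps}
\label{tracks}

\begin{thm}
\label{key}
Let $F$ be a closed $n$-manifold with a distance function that induces its topology. Let $x\in H^3(F)$ vanish on all open balls of radius $r$. Let $X$ be a space with a point $o$, and let $f:S^k\times X\to F$ be a continuous map. Let $Z$ be a finite simplicial complex of dimension at most $3$, and let $j:Z\to X$ be a continuous map. Let $N$ be a positive integer with
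$$4nN+2n+4\le p.$$
Suppose that there are a number $r'<r$ and, for each vertex $v$ of $Z$, a path $c_v:[0,N]\to X$ from $o$ to $j(v)$ such that all the sets
$$f_u(c_v([l,l+1]))\ \ (l=0,\dots,N-1),\qquad f_u(j(\St\, v))\qquad(u\in S^k)$$
have diameter at most $r'$. Here $\St\, v$ is the closed star of $v$.

Then $\theta_{f\circ(\mathrm{id}\times j)}(x)=0$.
\end{thm}

\begin{proof}
{\bf Step 1. Normalization.}
Fix $u_0\in S^k$ and define $e,e':S^k\times X\to F$ by
$$e(u,y)=f_u(o),\qquad e'(u,y)=f_{u_0}(y).$$
Let $\eta$ be a cocycle that represents $x$. Since $k>3$, a class in $H^3(S^k\times X)$ is determined by its restriction to $\{u_0\}\times X$. So there is a $2$-cochain $t$ on $S^k\times X$ with
\begin{equation}
\label{t}
\delta t=f^*\eta-e^*\eta-e'^*\eta.
\end{equation}
Put $T=S^k\times Z$, $Y=F\times F$ and
$$g:T\to Y,\quad g(u,z)=(f_u(j(z)),f_u(o)).$$
We write $\eta_Y=\mathrm{pr}_1^*\eta-\mathrm{pr}_2^*\eta$ and $\eta_Z=(f_{u_0}\circ j)^*\eta$, and we omit obvious pullbacks from the notation. Then $\delta t=\eta_Y-\eta_Z$ on $T$. By naturality and case (b) of Subsection \ref{theta},
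$$\theta_g[\eta_Y]=\theta_{f\circ(\mathrm{id}\times j)}(x).$$
So it suffices to show that $\PP^1$ kills the extension of $[\eta_Y]$ to $W:=C(g)$.

{\bf Step 2. A map to a space of small dimension.}
Let $\lambda_v:Z\to[0,1]$ be the barycentric coordinate of a vertex $v$. Put
$$e_v:S^k\to F^N,\quad e_v(u)=\bigl(f_u(c_v(1)),\dots,f_u(c_v(N))\bigr).$$
Let $\mathrm{Cone}(F^N)$ be the product $[0,1]\times F^N$ with $\{0\}\times F^N$ collapsed to a point. Consider the map
$$\varpi_0:T\to Z\times Y\times\prod_v\mathrm{Cone}(F^N),\quad
(u,z)\mapsto\bigl(z,\ g(u,z),\ (\lambda_v(z),e_v(u))_v\bigr),$$
and let $Q_0$ be its image.

At each $z$ at most four coordinates $\lambda_v(z)$ are nonzero. So the part of $Q_0$ over an open simplex of $Z$ is $\sigma$-compact and embeds in a manifold of dimension at most $3+2n+4nN$. By the sum theorem for dimension \cite[Ch.~III]{HW}, $\dim Q_0\le p-1$.

The space $W$ is the double mapping cylinder of $Z\leftarrow T\to Y$. Let $Q$ be the double mapping cylinder of $Z\leftarrow Q_0\to Y$. It is a compact metrizable space of dimension at most $p$, and $\varpi_0$ induces a map $\varpi:W\to Q$.

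{\bf Step 3. Local primitives.}
We claim that {\sl if $\beta$ and $\beta'$ are primitives of $\eta_Y$ and $\eta_Z$ on open subsets of $Y$ and $Z$, then the cocycle $t-\beta+\beta'$ is locally trivial over $Q_0$.}

Fix $q=\varpi_0(u_1,z_1)$. Since $Y$ and $Z$ are locally contractible, it suffices to check the claim near $q$ for one choice of $\beta$ and $\beta'$. Choose a vertex $v$ with $\lambda_v(z_1)>0$ and put
$$y_l=f_{u_1}(c_v(l))\ \ (0\le l\le N),\qquad y_{N+1}=f_{u_1}(j(z_1)).$$
Let $V_l$ be a contractible open neighborhood of $y_l$ inside the open ball of radius $r-r'$ about $y_l$, and let $\beta_l$ be a primitive of $\eta$ on $V_l$. The conditions
$$\lambda_v(z)>0,\qquad f_u(c_v(l))\in V_l\ \ (0\le l\le N),\qquad f_u(j(z))\in V_{N+1}$$
define a subset $T_0\subset T$ that is the preimage of a neighborhood of $q$.

Let $\Gamma$ be the contractible complex obtained by gluing the end $N$ of $[0,N]$ to the vertex $v$ of $\St\, v$. The maps $c_v$ and $j$ define a map $c:\Gamma\to X$. Let $\beta'$ be a primitive of $(f_{u_0}\circ c)^*\eta$ on $\Gamma$. It restricts to a primitive of $\eta_Z$ on $\St\, v$. On $V_{N+1}\times V_0$ we take $\beta=\mathrm{pr}_1^*\beta_{N+1}-\mathrm{pr}_2^*\beta_0$.

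For $z\in\St\, v$, let $\gamma_z:[0,N+1]\to\Gamma$ run through $[0,N]$ and then along the segment from $v$ to $z$. Consider the homotopy
$$T_0\times[0,N+1]\to S^k\times X,\quad ((u,z),\tau)\mapsto(u,c(\gamma_z(\tau))).$$
Let $\Sigma$ be a $2$-cycle in $T_0$. Let $\Sigma_l$ be its image at time $l$, and let $C_l$ be the prism over $[l,l+1]$, so that $\partial C_l=\Sigma_{l+1}-\Sigma_l$. By \eqref{t},
\begin{equation}
\label{sum}
t(\Sigma_{N+1})-t(\Sigma_0)=\sum_{l=0}^N\bigl(\eta(fC_l)-\eta(eC_l)-\eta(e'C_l)\bigr).
\end{equation}
We evaluate the terms one by one.
\begin{itemize}
\item[(i)] By \eqref{t}, the restriction of $t$ to $S^k\times\{o\}$ is a cocycle. Since $H^2(S^k)=0$, we have $t(\Sigma_0)=0$.
\item[(ii)] The open ball of radius $r$ about $y_l$ contains $V_l$, $V_{l+1}$ and the chain $fC_l$. By assumption, $\eta$ has a primitive on this ball. On $V_l$ and $V_{l+1}$ it differs from $\beta_l$ and $\beta_{l+1}$ by coboundaries, because these sets are contractible. Hence
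$$\eta(fC_l)=\beta_{l+1}(f\Sigma_{l+1})-\beta_l(f\Sigma_l).$$
Summing over $l$, we get $\beta_{N+1}(f\Sigma_{N+1})-\beta_0(f\Sigma_0)=\beta(\Sigma)$.
\item[(iii)] Each $eC_l$ is a cycle in $V_0$, so $\eta(eC_l)=0$.
\item[(iv)] The composition of the homotopy with $e'$ factors through $\Gamma$, and its map to $\Gamma$ is constant at time $0$. Hence $\sum_l\eta(e'C_l)=\beta'(\Sigma)$.
\end{itemize}
Now \eqref{sum} reads $t(\Sigma)=\beta(\Sigma)-\beta'(\Sigma)$. So $t-\beta+\beta'$ vanishes on all $2$-cycles of $T_0$, i.e., it is a coboundary there. This proves the claim.

{\bf Step 4. Conclusion.}
Let $\xi$ be a cocycle on $W$ that represents the extension of $[\eta_Y]$. Let $W'$ and $W''$ be the complements in $W$ of the ends $Z$ and $Y$ respectively. They deformation retract onto $Y$ and $Z$, and $W'\cap W''=(0,1)\times T$. Write
$$\xi=\eta_Y+\delta\kappa'\ \text{ on } W',\qquad \xi=\eta_Z+\delta\kappa''\ \text{ on } W''.$$
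Then $\kappa''-\kappa'-t$ is a cocycle on $W'\cap W''$. Since $H^2(T)=H^2(Z)$, we may add to $\kappa''$ a cocycle from $Z$ and assume that $\kappa''-\kappa'-t$ is a coboundary.

The cochains $\beta+\kappa'$ and $\beta'+\kappa''$, with $\beta$ and $\beta'$ as in the claim, are primitives of $\xi$ on the preimages of open sets that cover $Q$. The difference of two primitives of the same kind comes from an open subset of $Y$ or $Z$, and so is locally trivial over $Q$. The difference of two primitives of different kinds is cohomologous to $\pm(t-\beta+\beta')$, and so is locally trivial over $Q$ by Step 3. By Corollary \ref{local}, $\PP^1[\xi]=0$.
\end{proof}

\section{Proofs of Theorems \ref{nilp} and \ref{main}}
\label{firstproof}

\begin{proof}[Proof of Theorem \ref{nilp}]
Let $f$ be the given family. Put $N=\lfloor L\rfloor+1$ and choose $\mu$ with $1<\mu<N/L$. Notice that $4nN+2n+4\le p$.

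Suppose that $x\in H^3(F)$ vanishes on all open balls of radius $r$. We claim that $\theta_\alpha(x)$ vanishes on every open ball $X=B(o,\mu r)$. Each class in $H_3(X)$ comes from a finite complex $Z$ of dimension at most $3$ by a map $j:Z\to X$. Subdivide $Z$ so that all $j(\St\, v)$ have diameter at most $\mu r/N$. Let $c_v$ be a minimizing geodesic from $o$ to $j(v)$, with constant speed. Theorem \ref{key} applies with $r'=L\mu r/N<r$ and gives $j^*\theta_\alpha(x)=0$. This proves the claim.

There is $r_0>0$ such that all balls of radius $r_0$ are contractible. By induction, for every $x$ the class $\theta_\alpha^l(x)$ vanishes on all balls of radius $\mu^lr_0$. For large $l$ such a ball is the whole of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{invertible}, $\theta_{\alpha_p}$ is not nilpotent. Suppose that $\alpha_p$ is represented by $L$-Lipschitz maps in some metric. Then Theorem \ref{nilp} with $n=6$ gives $p<24L+40$.
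\end{proof}

\begin{ex}
Let $F=S^3$, and let $\alpha$ be the class of the family $y\mapsto a_u(y)y$. Multiplication in $S^3$ pulls $\iota$ back to $x_1+x_2$. Hence $\theta_\alpha(\iota)=\theta_a(\iota)\ne0$, and therefore $\DIL(\alpha)\ge(p-22)/12$. So $\DIL$ is already unbounded for families of homotopy equivalences of $S^3$.
\end{ex}

\section{Gradient flows}
\label{flows}

We keep the notation and assumptions of Subsection \ref{setup}. Moving fibers by gradient flows of distance functions is the {\sl gradient push} technique of \cite{KPT}. We need a version whose Lipschitz constant does not depend on $m$.

The numbers $p,n,\Lambda$ are fixed and $i$ is large. We write $M,\phi$ for $M_i,\phi_i$. The symbol $o(1)$ stands for quantities that tend to $0$ as $i\to\infty$, uniformly in all the choices made. Put
$$\lambda=1+\sqrt\Lambda,\qquad L_0=e^{\pi\lambda}.$$
For $w\in S^m$ we write $d_w=d(w,\cdot)$ and
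$$A_w=\{y\in M\mid 1.2<d_w(\phi(y))<2\}.$$

\begin{lem}
\label{functions}
There are smooth functions $h_w$ on $A_w$, depending continuously on $w\in S^m$ together with their derivatives, such that $\Hess\, h_w\le\lambda$ and
$$h_w=d_w\circ\phi+o(1),\qquad
\langle\nabla h_w,\nabla h_{w'}\rangle=\langle\nabla d_w,\nabla d_{w'}\rangle\circ\phi+o(1).$$
\end{lem}

\begin{proof}
Let $\tilde w\in\phi^{-1}(w)$. By Hessian comparison, where $d(\tilde w,\cdot)\ge1.1$ the Hessian of this function is at most $\sqrt\Lambda+1/1.1<\lambda$ in the barrier sense.

Suppose that the distances from $y$ to $\tilde w$ and $\tilde w'$ lie in $[1.1,2.1]$. The angle between any minimizing geodesics from $y$ to $\tilde w$ and $\tilde w'$ differs by $o(1)$ from the corresponding angle at $\phi(y)$. Indeed, angles are lower semicontinuous under Gromov--Hausdorff convergence with a lower curvature bound \cite{BGP}. The opposite estimate follows by applying this also to a lift of $-w$, since the three angles between three directions add up to at most $2\pi$. (Taking $w'=w$, we see that all minimizing directions from $y$ to $\tilde w$ are $o(1)$-close.)

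Choose a finite $\delta_i$-net in $S^m$. For each of its points $z$, smooth $d(\tilde z,\cdot)$ by a Riemannian convolution of sufficiently small radius \cite{GW}. This preserves the strict Hessian bound, and preserves the estimates on values and gradients up to $o(1)$. Call the resulting function $\ell_z$. Let $\{\chi_z\}$ be a partition of unity on $S^m$ subordinate to the $2\delta_i$-balls about the points of the net. The functions $h_w=\sum_z\chi_z(w)\ell_z$ have the required properties.
\end{proof}

\begin{lem}
\label{push}
Let $o\in M$, $0<r\le\delta_i$ and $X=B(o,2r)$. There are a closed $n$-dimensional submanifold $F\subset M$ and a continuous map $\Psi:D^m\times X\to M$ with the following properties.
\begin{itemize}
\item[(i)] $\Psi(0,y)=y$, and $\Psi$ restricts to a map $f:S^k\times X\to F$.
\item[(ii)] There is a map $\gamma:D^m\to S^m$ that sends $S^k$ to the antipode $o^*$ of $\phi(o)$ and has degree $\pm1$ on $D^m/S^k$, such that $\phi(\Psi(\zeta,y))$ is $o(1)$-close to $\gamma(\zeta)$. The set $\phi(F)$ is $o(1)$-close to $o^*$.
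\item[(iii)] $d(f_u(y),f_u(y'))\le2L_0\,d(y,y')+o(1)\,r$ for all $u\in S^k$ and $y,y'\in X$.
\end{itemize}
\end{lem}

\begin{proof}
The map $f_u$ will be a composition of four maps, each joined to the identity by an explicit homotopy. The concatenation of these homotopies defines $\Psi$ along the radius of $D^m$ that ends at $u$. We use the fact that in time $\tau\ge0$ the gradient flow of a function with $\Hess\le\lambda$ multiplies lengths by at most $e^{\lambda\tau}$.

{\sl First map.} Let $\gamma_u$ be the geodesic from $\phi(o)$ with unit initial vector $u\in S^k$. For $l=0,\dots,7$, follow for time $\pi/8$ the gradient flow of $h_w$ with $w=\gamma_u(l\pi/8-\pi/2)$. Along a flow line both the speed and the rate of growth of $h_w$ equal $1+o(1)$. So its image under $\phi$ is $o(1)$-close to a geodesic that moves directly away from $w$. In particular, the flow line stays in $A_w$, as $5\pi/8<2$.

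It follows that all points of $B(o,4r)$ move along $\gamma_u$ up to $o(1)$, and end up $o(1)$-close to $\phi^{-1}(o^*)$. The resulting map is $L_0$-Lipschitz on $X$. The remaining three homotopies move points by $o(1)$, which will give (ii).

{\sl Coordinates near $\phi^{-1}(o^*)$.} Choose points $e_1,\dots,e_m\in S^m$ that together with $o^*$ form an orthonormal basis of $\R^{m+1}$. Put
$$b=(b_1,\dots,b_m),\qquad b_l=h_{-e_l}-\pi/2.$$
The functions $d_{-e_l}-\pi/2$ are coordinates near $o^*$ whose gradients at $o^*$ are orthonormal. Fix a small ball $\Omega$ about $o^*$, with radius independent of $i$. By Lemma \ref{functions}, $b$ is a submersion on $\phi^{-1}(\Omega)$ that is bounded away from $0$ near the boundary. Hence
$$F:=b^{-1}(0)\cap\phi^{-1}(\Omega)$$
is a closed $n$-manifold, and $\phi(F)$ is $o(1)$-close to $o^*$.

From now on all points are $o(1)$-close to $\phi^{-1}(o^*)$. There the vectors $\nabla b_l$ are orthonormal up to $o(1)$, and $\nabla h_{e_l}=-\nabla b_l+o(1)$. For $v\in\R^m$ with $|v|=o(1)$, let $\Phi_v$ be the time-one map of the vector field
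$$Y_v=\sum_l\bigl(\max(v_l,0)\,\nabla h_{-e_l}+\max(-v_l,0)\,\nabla h_{e_l}\bigr).$$
This field is the gradient of a function with $\Hess\le\lambda\sqrt m\,|v|$. In addition, $db(Y_v)=v+o(1)|v|$ and $|Y_v-Y_{v'}|\le(1+o(1))|v-v'|$. Therefore $\Phi_v$ is $e^{\lambda\sqrt m|v|}$-Lipschitz, and
\begin{gather}
\label{shift}
b(\Phi_v(y))=b(y)+v+o(1)|v|,\\
\label{lip}
d(\Phi_v(y),\Phi_{v'}(y'))\le(1+o(1))\bigl(d(y,y')+|v-v'|\bigr).
\end{gather}

{\sl Second map.} Let $y_0$ be the image of $o$ under the first map. Put $v_l=-b(y_l)$ and $y_{l+1}=\Phi_{v_l}(y_l)$. These depend continuously on $u$, and by \eqref{shift} we have $|v_{l+1}|\le|v_l|/2$. Choose $\nu\ge1$ such that $|v_\nu|\le r$ for all $u$, and apply $\Phi_{v_{\nu-1}}\circ\dots\circ\Phi_{v_0}$. Since $\sum_l|v_l|=o(1)$, this map is $(1+o(1))$-Lipschitz. After it, $|b|\le4L_0r$ on the image of $X$.

{\sl Third map.} Apply $y\mapsto\Phi_{-b(y)}(y)$. By \eqref{lip}, this map is $(2+o(1))$-Lipschitz. By \eqref{shift}, after it $|b|\le o(1)\,r$ on the image of $X$.

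{\sl Fourth map.} Move each point $y$ to $F$ along the horizontal lift of the segment from $b(y)$ to $0$. The distance traveled is at most $2|b(y)|\le o(1)\,r$.

The homotopies for the second and third maps are obtained by scaling the vectors $v$. Property (i) is clear. Combining the four estimates and using $d(y,y')\le4r$, we get (iii).
\end{proof}

\section{Proofs of Theorem \ref{collapse} and Corollary \ref{nocollapse}}
\label{secondproof}

\begin{proof}[Proof of Theorem \ref{collapse}]
We use the notation of Section \ref{flows} and write $\Theta=\Theta_i$. Put $N=\lceil5L_0\rceil$. Since $L_0\ge e^\pi>10$ and $21e^\pi<500$,
$$4nN+2n+4\le20nL_0+6n+4\le21nL_0\le500\,n\,e^{\pi\sqrt\Lambda}\le p.$$

Let $0<r\le\delta_i$, and suppose that $x\in H^3(M)$ vanishes on all open balls of radius $r$. We claim that $\Theta(x)$ vanishes on every open ball $X=B(o,2r)$.

Take $F,\Psi,f$ from Lemma \ref{push} and give $F$ the distance function of $M$. Then $x|_F$ vanishes on all open balls of radius $r$ in $F$. Let $j:Z\to X$ be a map from a finite complex of dimension at most $3$. Subdivide $Z$ so that all $j(\St\, v)$ have diameter at most $2r/N$, and let $c_v$ be a minimizing geodesic from $o$ to $j(v)$, with constant speed. By Lemma \ref{push}(iii), each $f_u$ sends subsets of $X$ of diameter at most $2r/N$ to sets of diameter at most $(0.8+o(1))r\le0.9r$. Theorem \ref{key} shows that $g=f\circ(\mathrm{id}\times j)$ satisfies $\theta_g(x|_F)=0$.

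The map $\Psi\circ(\mathrm{id}\times j)$ and the inclusion of $F$ define a map $\bar\Psi:C(g)\to M$. The class $\bar\Psi^*x$ is the extension of $x|_F$, and therefore
$$\bar\Psi^*s\cup\bar\Psi^*\Theta(x)=\PP^1\bar\Psi^*x=0.$$
By Lemma \ref{push}(ii), $\phi\circ\bar\Psi$ is uniformly close, hence homotopic, to the composition of the projection $C(g)\to D^m/S^k$ with a map of degree $\pm1$. So $\bar\Psi^*s$ comes, up to sign, from the class in $H^m(C(g),F)$ that corresponds to $1\in H^0(Z)$. Since $\bar\Psi$ equals $j$ on $\{0\}\times Z$, the product $\bar\Psi^*s\cup\bar\Psi^*\Theta(x)$ corresponds to $\pm j^*\Theta(x)$ under \eqref{thom}. Hence $j^*\Theta(x)=0$, which proves the claim.

Choose $l\ge0$ such that all balls of radius $2^{-l}\delta_i$ in $M$ are contractible. By the claim, for every $x$ the class $\Theta^{l+1}(x)$ vanishes on all balls of radius $2\delta_i$. Such a ball contains a fiber of $\phi$, and restriction to a fiber is injective on $H^3(M)$. So $\Theta^{l+1}=0$.
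\end{proof}

\begin{proof}[Proof of Corollary \ref{nocollapse}]
The manifold $E_p$ is homotopy equivalent to $C(f)$, where $f_u=\tau_u\sigma_u$. By Lemma \ref{invertible}, $\PP^1$ is injective on $H^3(E_p)\cong\Fp^2$. So if a sequence $M_i$ as in the statement existed, all the $\Theta_i$ would be injective. This contradicts Theorem \ref{collapse} with $n=6$. Finally, if $p>3000$ then the inequality $p\ge3000\,e^{\pi\sqrt\Lambda}$ holds for some $\Lambda>0$, which gives the last assertion.
\end{proof}

\end{document}
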